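\documentclass{jpsj3}
\usepackage{amsmath,amssymb,bm}

\title{Classical Dynamics of Interacting Many Electrons Scattered by Lattice Vibrations at the Exact Quantum Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
We construct a classical model of electrical conductors in which the electron-lattice scattering obeys the quantum-mechanical golden rule at every temperature.
The electrons are specularly reflected by crests of the lattice waves.
The motion is deterministic, canonical and reversible, and its equations do not contain the temperature.
We prove that, in the limit of a large lattice and a narrow Bragg condition, the electrons absorb and emit phonons at the exact golden-rule rates, including the dependence on angle and energy, the Bose factor and spontaneous emission.
This holds for a general phonon dispersion and coupling, in the presence of electron-electron interactions and of an electric field of any strength.
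For the limiting dynamics, we prove the dispersion relations and the fluctuation-dissipation relation, and obtain upper and lower bounds on the DC conductivity that are independent of the electron-electron interaction.
For two-dimensional electrons coupled to optical phonons, the bounds give $\sigma\propto 1/T$ at high temperature and an activated law at low temperature.
}

\kword{molecular dynamics, electrical conduction, lattice vibrations, golden rule, Bragg reflection, dispersion relation, fluctuation-dissipation relation, temperature dependence}

\begin{document}
\maketitle

\section{Introduction}

Much of what is known about conductors far from equilibrium comes from mechanical models, whose equations of motion can be integrated by molecular dynamics (MD).
Such models treat many-body effects, fluctuations and the energy flow into the lattice without further approximation.
Their weakness is that they are classical, whereas electron-phonon scattering is a quantum process.

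Yuge, Ito and Shimizu represented phonons by classical particles.\cite{YIS}
Lee, Yuge and Shimizu (LYS) replaced these particles by a vibrating lattice, and proposed that the classical interaction should be designed to imitate the quantum scattering cross section.\cite{LYS}
In the LYS model, the total cross section of an atom is proportional to its squared displacement.
Their simulations confirmed Ohm's law, the dispersion relations and the fluctuation-dissipation relation (FDR), and gave a conductivity close to $T^{-3/2}$.

The agreement with quantum mechanics is, however, limited to this one proportionality.
The dependence on angle and energy, the size of the energy transfer and the absolute rate are not matched.
Moreover, the model requires $k_{\rm B}T\gtrsim\hbar\omega_{\rm D}$, where $\omega_{\rm D}$ is the Debye frequency.

Other approaches put the quantum statistics in by hand.
Kim et al.\cite{Kim} use a deformation potential whose amplitudes are fixed by the Bose function at the given temperature.
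They show that classical trajectories in this potential miss the quantum restriction on the momentum transfer.
L\"u and Wang\cite{LuWang} use baths with quantum noise, and treat the electron-phonon coupling approximately.
Monte Carlo methods\cite{Jacoboni} draw random transitions from temperature-dependent golden-rule rates.
These rates were derived from the Schr\"odinger equation by Erd\H{o}s\cite{Erdos} for one weakly coupled electron.
Deterministic energy-exchanging scatterers are also known,\cite{Klages,Mejia} but they are not designed to give quantum rates.
To our knowledge, no deterministic classical model of electrons and a lattice has been shown to reproduce the golden rule.

In this paper, we construct such a model, and thereby carry out the proposal of LYS for the full differential rate at all temperatures.
The temperature enters only through the classical Gibbs distribution of the initial state.
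All results are analytical, and no simulation is reported.

Section~\ref{sec:EE} lists what a classical model has to reproduce, and Sec.~\ref{sec:model} defines the model.
The main results, Theorems 2 and 3, are proved in Sec.~\ref{sec:GR}.
They are applied to electrical conduction in Sec.~\ref{sec:app}.
Section~\ref{sec:sum} summarizes the results and their limitations.

\section{Essential Elements to Reproduce Electron-Phonon Scattering}
\label{sec:EE}

A classical model that obeys the golden rule needs the following elements:
(a) a mode of wave vector $\bm q$ and frequency $\omega$ exchanges the momentum $\hbar\bm q$ and the energy $\hbar\omega$ with an electron;
(b) absorption and emission are weighted by $n_{\rm B}(\hbar\omega)$ and $n_{\rm B}(\hbar\omega)+1$, where $n_{\rm B}(\epsilon)=1/(e^{\beta\epsilon}-1)$ and $\beta=1/k_{\rm B}T$;
(c) the two processes are inverse to each other, so that equilibrium is maintained; and
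(d) successive scattering events are independent.

Element (b) is a strong constraint.
Let $I\ge0$ be the action of a classical oscillator, so that its Gibbs distribution is $\beta\omega e^{-\beta\omega I}dI$.
Denote the Gibbs average by $\langle\cdot\rangle$ and the integer part by $\lfloor\cdot\rfloor$.
For any $\mu>0$,
\begin{equation}
\bigl\langle\lfloor I/\mu\rfloor\bigr\rangle=\sum_{n\ge1}{\rm Prob}(I\ge n\mu)=\sum_{n\ge1}e^{-n\beta\mu\omega}=n_{\rm B}(\mu\omega).
\label{floor}
\end{equation}

\medskip\noindent
\textbf{Proposition 1.}
\textit{Let $F(I)\ge0$ be independent of $T$.
If $\langle F\rangle=n_{\rm B}(\hbar\omega)$ for all $T$ in some interval, then $F(I)=\lfloor I/\hbar\rfloor$ for almost every $I$.}

\medskip\noindent
\textit{Proof.}
By eq.~(\ref{floor}), the Laplace transform of $F(I)-\lfloor I/\hbar\rfloor$ vanishes on an interval.
It is analytic, so it vanishes in a half plane, and the claim follows from the uniqueness of the Laplace transform. \hfill$\square$

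\medskip
Hence an absorption rate that depends continuously on the amplitude of the mode cannot be exact on any temperature interval.
This includes a rate proportional to the squared amplitude.
The division of a continuous action into cells goes back to Planck's second theory,\cite{Planck} and the Laplace-transform argument to Poincar\'e.\cite{Poincare}
The task is to combine the staircase $\lfloor I/\hbar\rfloor$ with (a), (c) and (d) in one mechanical system.

\section{Proposal of Model}
\label{sec:model}

\subsection{Many-Electron System}

We consider $N_{\rm e}$ electrons in $d\ge2$ dimensions, with positions $\bm r_i$, momenta $\bm p_i=m\bm v_i$ and energy
\begin{equation}
H_{\rm e}=\sum_i\epsilon(\bm p_i)+\sum_{i<j}U(\bm r_i-\bm r_j),\qquad \epsilon(\bm p)=\frac{p^2}{2m}.
\end{equation}
The potential $U$ is even, and is bounded and continuous together with its first and second derivatives.
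A uniform field $\bm E(t)$, bounded and continuous in $t$, acts on the electrons.
Neither $U$ nor $\bm E$ is assumed to be small.
We write $\bm F_i$ for the resulting force, and $X=(\bm r_1,\dots,\bm p_{N_{\rm e}})$.

\subsection{Lattice Vibration System}

The lattice is a harmonic crystal of side $L$ and volume $V=L^d$.
We write out one phonon branch; further branches only add terms to the sums.
The wave vectors range over an open set $D=-D$ that does not contain the origin.
The frequency $\omega_{\bm q}$ is smooth, even, positive and bounded on $D$.

Let $\zeta(\bm q)$ be a continuous even cutoff function, with $0\le\zeta\le1$ and compact support in $D$.
It will be removed at the end.
We retain the running waves $k$ whose wave vectors $\bm q_k\in(2\pi/L)\mathbb Z^d$ lie in this support.
The wave opposite to $k$ is denoted by $\bar k$.
In action-angle variables $(I_k,\theta_k)$, the displacement in mode $k$ is proportional to $\sqrt{I_k}\cos(\bm q_k\cdot\bm r-\theta_k)$.

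We add one slow oscillator $(I_0,\theta_0)$ of frequency $\Omega=c_0/L$, where $c_0>0$ is a constant.
It may be regarded as a vibration of the sample as a whole.
The lattice energy is
\begin{equation}
H_{\rm a}=\sum_k\omega_kI_k+\Omega I_0 .
\end{equation}

\subsection{Interaction between Electrons and Lattice Waves}

\subsubsection{Quantum-mechanical transition rate}

Let $|g_{\bm q}|^2/V$ be the squared electron-phonon matrix element, with $|g_{\bm q}|^2$ continuous and even on $D$.
The golden rule for normal processes is\cite{Jacoboni}
\begin{align}
W(\bm p\to\bm p')=\frac{2\pi}{\hbar}\int_D\frac{d^dq}{(2\pi)^d}\,|g_{\bm q}|^2\sum_\pm
&\Bigl[n_{\rm B}(\hbar\omega_{\bm q})+\tfrac12\mp\tfrac12\Bigr]\,\delta(\bm p'-\bm p\mp\hbar\bm q)\nonumber\\
&\times\delta\bigl(\epsilon(\bm p')-\epsilon(\bm p)\mp\hbar\omega_{\bm q}\bigr).
\label{GR}
\end{align}
Our target is the equation for the $N_{\rm e}$-electron density $f(X,t)$,
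\begin{equation}
\frac{\partial f}{\partial t}+\sum_i\Bigl(\bm v_i\cdot\frac{\partial f}{\partial\bm r_i}+\bm F_i\cdot\frac{\partial f}{\partial\bm p_i}\Bigr)=\sum_iQ_if,
\label{BE}
\end{equation}
where $Q_i$ is the following operator acting on $\bm p_i$:
\[
Qf(\bm p)=\int d^dp'\,\bigl[W(\bm p'\to\bm p)f(\bm p')-W(\bm p\to\bm p')f(\bm p)\bigr].
\]

\subsubsection{Reflection by a wave crest}

Electron $i$ lies on a crest of mode $k$ when the phase $\psi_{ik}=\bm q_k\cdot\bm r_i-\theta_k$ belongs to $2\pi\mathbb Z$.
If the crest acts as a hard wall, the impulse is normal to it in the configuration space $(\bm r_i,\theta_k)$:
\begin{equation}
R:\quad \bm p_i\to\bm p_i+\lambda\bm q_k,\qquad I_k\to I_k-\lambda .
\label{refl}
\end{equation}
Energy conservation fixes the nonzero value of $\lambda$ as
\begin{equation}
\lambda(\bm p,\bm q)=\frac{2m(\omega_{\bm q}-\bm q\cdot\bm v)}{q^2}=-\frac{2m\dot\psi}{q^2}.
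\label{lambda}
\end{equation}
The map $R$ reverses the sign of $\lambda$, and $R^2=1$.
Direct substitution gives, for any $\mu$,
\begin{equation}
\epsilon(\bm p\pm\mu\bm q)-\epsilon(\bm p)\mp\mu\omega_{\bm q}=\frac{\mu q^2}{2m}(\mu\mp\lambda).
\label{shell}
\end{equation}
Thus the energy conservation in eq.~(\ref{GR}) is the Bragg condition $|\lambda|=\hbar$.
Absorption corresponds to $\lambda>0$ and emission to $\lambda<0$.
This kinematic picture is due to Brillouin\cite{Brillouin} and Duane;\cite{Duane} Khaneja\cite{Khaneja} has used a similar picture for electrons and phonon packets.

\subsubsection{Condition for reflection}

We now specify when a crest reflects.
Define
\begin{equation}
\nu=\Bigl\lfloor\frac{\max(I_k,\,I_k-\lambda)}{|\lambda|}\Bigr\rfloor
=\Bigl\lfloor\frac{I_k}{|\lambda|}\Bigr\rfloor+\Theta(-\lambda),
\label{nu}
\end{equation}
where $\Theta$ is the step function.
The first form shows that $\nu$ is invariant under $R$.
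The second shows that this invariance supplies the spontaneous-emission term.

Let $\delta_\eta\ge0$ be a continuous function of unit integral supported in $[-\eta,\eta]$, where $0<\eta\le\hbar/2$.
We put
\begin{equation}
\phi=\kappa\nu,\qquad
\kappa=\frac{(4\pi m)^2\,\zeta(\bm q_k)|g_{\bm q_k}|^2}{V\hbar^2q_k^4\,|\lambda|}\,\delta_\eta(|\lambda|-\hbar),
\label{phi}
\end{equation}
and $\phi=0$ for $\lambda=0$.
Let $\|\cdot\|$ denote the distance to $2\pi\mathbb Z$.
The model is defined by the following rule.

\medskip\noindent
\textit{When electron $i$ arrives at a crest of mode $k$, the reflection (\ref{refl}) takes place if}
\begin{equation}
\|\theta_0-\chi_k\|<\pi\phi,\qquad \chi_k\equiv\theta_k-\theta_{\bar k}.
\label{gate}
\end{equation}
\textit{Otherwise the electron passes through.
Between reflections, the system follows Hamilton's equations for $H_{\rm e}+H_{\rm a}$ in the field $\bm E$.}

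\medskip
The actions stay nonnegative, because $\nu=0$ when $I_k<\lambda$.
The angles advance uniformly at all times, so $\chi_k=-\chi_{\bar k}$ is a constant of motion.
Condition (\ref{gate}) therefore makes each mode reflective only for a short time in each period of the slow oscillator.
This serves element (d): a reflected electron again satisfies the Bragg condition, and would otherwise be sent back by the next crest.

The factor $\kappa$ is chosen as follows.
An electron crosses crests with frequency $|\dot\psi|/2\pi=|\lambda|q^2/4\pi m$, and condition (\ref{gate}) holds on a fraction $\phi$ of the circle when $\phi\le1$.
By eqs.~(\ref{floor}) and (\ref{nu}),
\begin{gather}
w_k(\bm p)\equiv\frac{|\dot\psi|}{2\pi}\langle\phi\rangle=\frac{\zeta(\bm q_k)}{V}\,w(\bm p,\bm q_k),
\label{wk}\\
w(\bm p,\bm q)=\frac{4\pi m|g_{\bm q}|^2}{\hbar^2q^2}\,\delta_\eta(|\lambda|-\hbar)\bigl[n_{\rm B}(|\lambda|\omega_{\bm q})+\Theta(-\lambda)\bigr].
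\label{w}
\end{gather}
If $\delta_\eta$ is replaced by $\delta$, eq.~(\ref{shell}) turns eq.~(\ref{w}) into the integrand of eq.~(\ref{GR}), with the same prefactor.
For every $\eta$, the rate satisfies detailed balance,
\begin{equation}
w(\bm p,\bm q)\,e^{-\beta\epsilon(\bm p)}=w(R\bm p,\bm q)\,e^{-\beta\epsilon(R\bm p)},
\label{DB}
\end{equation}
because $\epsilon(R\bm p)=\epsilon(\bm p)+\lambda\omega_{\bm q}$.

\subsection{Mechanical Properties}

\noindent
\textbf{Theorem 1.}
\textit{The motion exists for all times for almost every initial state.
The reflections are canonical, and the phase-space volume is preserved.
For $\bm E=0$, the motion is time-reversal symmetric and conserves $H_{\rm e}+H_{\rm a}$ and the crystal momentum $\sum_i\bm p_i+\sum_k\bm q_kI_k$.}

\medskip\noindent
\textit{Proof.}
The conservation laws follow from eqs.~(\ref{refl}) and (\ref{lambda}).
The map $R$ changes the form $\sum_i\bm p_i\cdot d\bm r_i+\sum_kI_kd\theta_k$ by $\lambda\,d\psi_{ik}$, which vanishes on the crest.
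Since $R$ also preserves the energy, it is canonical.

In momentum space $R$ is an affine reflection, and it shifts $I_k$ by a function of $\bm p_i$.
It therefore preserves the flux measure $|\dot\psi_{ik}|\,\delta(\psi_{ik})\times({\rm volume})$.
Condition (\ref{gate}) is invariant under $R$.
Hence the map that equals $R$ where (\ref{gate}) holds, and the identity elsewhere, is a flux-preserving bijection of the crest.
This gives the preservation of volume.

Time reversal is $(\bm p_i,I_k,\theta_k,\theta_0)\to(-\bm p_i,I_{\bar k},-\theta_{\bar k},-\theta_0)$.
It sends $\psi_{ik}$ to $-\psi_{i\bar k}$, sends $\theta_0-\chi_k$ to $-(\theta_0-\chi_{\bar k})$, and exchanges the values of $\lambda$ for $k$ and $\bar k$.
It thus maps the rule for $k$ onto the rule for $\bar k$.

For existence we use the standard argument for hard spheres.\cite{Alexander}
Take a bounded set of initial states and a finite time interval.
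All momenta and actions stay bounded, since the energy changes only by the work of the field.
At a reflection $|\dot\psi_{ik}|\ge\hbar q_k^2/4m$, and $\ddot\psi_{ik}$ is bounded between reflections.
Two successive reflections within a short time $s$ must therefore belong to different index pairs $(i,k)$.
The corresponding hypersurfaces are transversal, so the states for which this occurs have volume $O(s^2)$.
Dividing the interval into $O(1/s)$ steps and using the preservation of volume, we exclude initial states of volume $O(s)$.
Finally we let $s\to0$. \hfill$\square$

\section{Derivation of the Golden-Rule Dynamics}
\label{sec:GR}

\subsection{Finite Lattice}

Equation (\ref{wk}) is only an average over the phases.
We have to show that the deterministic motion generates independent events at this rate.

Initially, let the oscillators be Gibbs distributed at any $T>0$.
Let the electrons be independent of them, with a density $f_0(X)\le C_0e^{-|X|/C_0}$.
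We denote by $P_{\rm MD}$ the resulting distribution of electron trajectories on $0\le t\le t_*$.
We compare it with the distribution $P_L$ of a Markov process with the same $f_0$.
In that process the electrons follow Newton's equations, and electron $i$ jumps from $\bm p_i$ to $\bm p_i+\lambda\bm q_k$ at the rate $w_k(\bm p_i)$.

\medskip\noindent
\textbf{Theorem 2.}
\textit{There is a constant $C$, independent of $L$, such that for all large $L$ and every measurable set $\mathcal A$ of trajectories,}
\begin{equation}
|P_{\rm MD}(\mathcal A)-P_L(\mathcal A)|\le C\,\frac{\ln L}{L}.
\label{TV}
\end{equation}

\noindent
\textit{Proof.}
We bound $P_{\rm MD}$ from below on histories without repeated scattering, as in the Gallavotti--Spohn treatment of the Lorentz gas.\cite{Gallavotti,Spohn}
Below, $C$ denotes constants that may depend on everything except $L$.
There are at most $CV$ modes, and $q_k$ and $\omega_k$ are bounded above and away from zero.
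Consequently $\kappa\le C/V$ and $w_k\le C/V$.
Whenever $\phi>0$, we have $1/C\le|\dot\psi|\le C$ and $|\lambda\bm q_k|\le C$.
The forces are bounded.

\textit{Step 1: reflective intervals.}
Put $I_*=2\ln V/(\beta\omega_{\min})$, where $\omega_{\min}$ is the minimum of $\omega_{\bm q}$ on the support of $\zeta$.
We call a pair $B=\{k,\bar k\}$ \textit{moderate} if both initial actions are at most $I_*$.
For such a pair, before and after one reflection, $\nu\le2I_*/\hbar+4$.
Hence $\phi\le\phi_*\equiv C\ln V/V<1$.
Since $d\ge2$,
\[
\Delta\equiv2\pi\phi_*/\Omega\le C\ln L/L .
\]
We fix $\theta_0(0)$ such that $\|\theta_0(t)+\theta_0(t')\|>2\pi\phi_*$ for all $t,t'\in[0,t_*]$.
The excluded values have probability at most $C(\Omega+\phi_*)\le C\ln L/L$.

Suppose that condition (\ref{gate}) holds at time $t$ for a mode $k$ of a moderate pair.
Then it never holds for $\bar k$ in $[0,t_*]$, because $\chi_{\bar k}=-\chi_k$.
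For $k$, it can hold only at times within $\Delta$ of $t$, because $\Omega t_*<\pi$.

\textit{Step 2: histories.}
A history is a list $(t_a,i_a,k_a)$, $a=1,\dots,n$, of times $t_1<\dots<t_n$, electrons and modes.
Together with $X(0)$ it determines a trajectory $\gamma$.
Given $X(0)$, its density under $P_L$ is
\begin{equation}
\prod_{a=1}^nw_{k_a}\bigl(\bm p_{i_a}(t_a-0)\bigr)\;e^{-\sum_Ba_B},\qquad
a_B=\sum_{k\in B}\sum_i\int_0^{t_*}w_k(\bm p_i(t))\,dt .
\label{PL}
\end{equation}
We call the history \textit{regular} if
\begin{itemize}
\item[(R1)] $t_{a+1}-t_a>\Delta$ for all $a$;
\item[(R2)] the pairs $B_a=\{k_a,\bar k_a\}$ are distinct;
\item[(R3)] $\|\bm q_{k_a}\cdot(\bm r_j(t_a)-\bm r_{i_a}(t_a))\|>C_1\Delta$ for all $a$ and all $j\ne i_a$.
\end{itemize}

Consider a regular history of nonzero density.
Suppose that $B_a$ is moderate and reflects electron $i_a$ at $t_a$.
We claim that it causes no other reflection along $\gamma$, if the constant $C_1$ is large enough.
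By Step 1, only the mode $k=k_a$ and the times $|t-t_a|\le\Delta$ need be considered.
By (R1), there is no other jump at these times, so the accelerations are bounded.

For the electron $i_a$, the phase $\psi_{i_ak}$ is strictly monotonic on each side of $t_a$ and changes by at most $C\Delta<2\pi$.
This electron therefore meets no further crest.
If an electron $j\ne i_a$ were reflected, we would have $|\dot\psi_{jk}|\le C$ at that instant, and hence throughout the interval.
This gives $\|\psi_{jk}(t_a)\|\le C\Delta$.
Since $\psi_{i_ak}(t_a)\in2\pi\mathbb Z$, this contradicts (R3) for $C_1\ge C$, and the claim is proved.

\textit{Step 3: lower bound.}
By Step 2, the deterministic motion realizes a regular history if two conditions hold.
First, each $B_a$ is moderate and satisfies the reflection rule for $(i_a,k_a)$ at $t_a$.
Second, no other pair satisfies the rule anywhere along $\gamma$.
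The initial data of different pairs are independent.
Within a pair, $\theta_k(0)$, $\chi_k$, $I_k$ and $I_{\bar k}$ are independent, and the two angles are uniform.

The first condition requires
\[
\theta_{k_a}(0)=\bm q_{k_a}\cdot\bm r_{i_a}(t_a)-\omega_{k_a}t_a\pmod{2\pi}.
\]
The right-hand side depends only on $t_1,\dots,t_a$.
The change of variables from these angles to the times is therefore triangular, with Jacobian $\prod_a|\dot\psi_{i_ak_a}(t_a-0)|$.
Integration over $\chi_{k_a}$ gives the factor $\phi$.
The average over the actions would then give $w_{k_a}$, by eq.~(\ref{wk}), except for the restriction to moderate pairs.
This restriction costs at most a factor $1-C/V$.
Indeed, $\langle\nu\rangle\ge1/C$, ${\rm Prob}(I>I_*)\le V^{-2}$, and
\[
\langle\nu\,\Theta(I-I_*)\rangle\le\langle\nu^2\rangle^{1/2}\,{\rm Prob}(I>I_*)^{1/2}\le C/V .
\]

For any other pair $B$, the trajectory $\gamma$ is independent of its initial data.
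Averaged over $\theta_k(0)$, the number of crests that electron $i$ crosses in $dt$ is $|\dot\psi_{ik}|dt/2\pi$.
Averaged over $\chi_k$, condition (\ref{gate}) has probability $\min(\phi,1)\le\phi$.
The expected number of times that $B$ satisfies the rule is thus at most $a_B$.
The second condition therefore has probability at least
\[
\prod_B(1-a_B)\ge e^{-\sum_B(a_B+a_B^2)}\ge(1-C/V)\,e^{-\sum_Ba_B},
\]
where we used $a_B\le C/V$.
Comparison with eq.~(\ref{PL}) gives
\begin{equation}
dP_{\rm MD}\ge\bigl[1-C(n+1)/V\bigr]\,dP_L\qquad\mbox{on regular histories.}
\label{lower}
\end{equation}

\textit{Step 4: irregular histories.}
Under $P_L$ the total jump rate is at most $C$, and the rate of a given pair is at most $C/V$.
Hence the mean of $n$ is at most $C$, (R1) fails with probability at most $C\Delta$, and (R2) fails with probability at most $C/V$.

For (R3) we need a bound on the density $f_L(X,t)$ of the Markov process.
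Each history with $n$ jumps defines a volume-preserving map $X(0)\to X(t)$.
If its density is nonzero, then $|X(t)|\le C(|X(0)|+n+1)$.
Summing over the histories, we obtain
\[
f_L(X,t)\le\sum_{n\ge0}\frac{(Ct_*)^n}{n!}\,C_0\exp\Bigl[-\frac{|X|/C-n-1}{C_0}\Bigr]\le Ce^{-|X|/C}.
\]
Integrating first over the component of $\bm r_j$ along $\bm q_k$, we find
\[
P_L\bigl(\|\bm q_k\cdot(\bm r_j(t)-\bm r_i(t))\|\le C_1\Delta\bigr)\le C\Delta .
\]
We multiply this by the rate bound $C/V$, sum over $i\ne j$ and $k$, and integrate over $t$.
It follows that (R3) fails with probability at most $C\Delta$.

\textit{Step 5: conclusion.}
If two probability measures satisfy $dP\ge G\,dP'$ with $0\le G\le1$, they differ on any set by at most $1-\int G\,dP'$.
Equation (\ref{lower}) and Step 4 bound this difference by $C(\Delta+1/V)$.
Adding the probability of the values of $\theta_0(0)$ excluded in Step 1, we obtain eq.~(\ref{TV}). \hfill$\square$

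\subsection{Infinite Lattice}

We assume that the total scattering rate is bounded:
\begin{equation}
\int_D\frac{d^dq}{(2\pi)^d}\,w(\bm p,\bm q)\le\bar\Gamma\qquad\mbox{for all $\bm p$ and $\eta$.}
\label{A}
\end{equation}
This is verified for standard couplings in Sec.~\ref{sec:doped}.

\medskip\noindent
\textbf{Theorem 3.}
\textit{Assume eq.~(\ref{A}), and take $L\to\infty$, $\eta\to0$ and $\zeta\uparrow1$ in this order.
For every $T>0$ and $t\ge0$, the electron density of the mechanical model converges in $L^1$ to the solution of eq.~(\ref{BE}) with the exact rate (\ref{GR}).
All multi-time correlation functions of bounded electron observables converge as well.}

\medskip\noindent
\textit{Proof.}
By Theorem 2, it suffices to consider the Markov process $P_L$.
Its density obeys eq.~(\ref{BE}) with $Q$ replaced by
\begin{equation}
Q_Lf(\bm p)=\frac1V\sum_k\zeta(\bm q_k)\bigl[w(R\bm p,\bm q_k)f(R\bm p)-w(\bm p,\bm q_k)f(\bm p)\bigr],
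\label{QL}
\end{equation}
where $R$ refers to $\bm q_k$.
The norm of such an operator on $L^1$ is at most twice the supremum of the total rate.

The Newtonian flow acts isometrically on $L^1$.
If a uniformly bounded family of collision operators converges strongly, the Dyson series therefore converges term by term, and is dominated by $\sum_n(Ct)^n/n!$.
The propagators then converge strongly.
So do their products with bounded observables, which give the multi-time functions.
It remains to prove the strong convergence in each of the three limits.
By the uniform bounds, we may take $f$ continuous with compact support.

As $L\to\infty$, eq.~(\ref{QL}) is a Riemann sum of a continuous function of $\bm q$.
It converges for each $\bm p$, and is uniformly bounded with uniformly bounded support.
Hence it converges in $L^1$.

Next let $\eta\to0$.
Since $\partial\lambda/\partial\bm p=-2\bm q/q^2\ne0$, the parametric form of Sard's theorem\cite{GP} shows that, for almost every $\bm p$, both $\pm\hbar$ are regular values of $\bm q\mapsto\lambda(\bm p,\bm q)$.
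For such $\bm p$, the measure $\delta_\eta(|\lambda|-\hbar)\,d^dq$ converges weakly on compact subsets of $D$ to $\delta(|\lambda|-\hbar)\,d^dq$.
By eq.~(\ref{shell}), the limit is the golden-rule operator $Q_\zeta$ with the coupling $\zeta|g|^2$.
Equations (\ref{DB}) and (\ref{A}) give a uniform bound on the gain and loss terms, and the support is again bounded.
The convergence thus holds in $L^1$.

Finally, the total rates $\Gamma_\zeta(\bm p)$ increase to $\Gamma(\bm p)\le\bar\Gamma$ as $\zeta\uparrow1$.
Hence
\[
\|(Q-Q_\zeta)f\|_1\le2\int(\Gamma-\Gamma_\zeta)|f|\,d^dp\to0 . \qquad\square
\]

Note that the coupling $g$ is not scaled to zero, and that the same equations of motion serve for all temperatures.

\subsection{Exclusion Principle}

Pauli blocking can be added to the reflection rule.
As in Monte Carlo work,\cite{Lugli} we divide momentum space into cubes, symmetrically about the origin, each of which represents one quantum state.
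In a field, the cubes move with the velocity $e\bm E$.
We set $\phi=0$ if either $\bm p_i$ or $R\bm p_i$ lies in a cube that contains another electron.

This condition is invariant under $R$, so Theorem 1 remains valid.
It multiplies $\phi$ and $w_k$ by the same factor, 0 or 1, which depends only on the electrons.
The proof of Theorem 2 is therefore unchanged, and gives the Pauli-blocked rates.
For $U=0$, electrons that start in distinct cubes stay in distinct cubes.
On such states, the Gibbs weight of a set of occupied cubes is the product of $\int_{\rm cube}e^{-\beta\epsilon}d^dp$ over that set, which is the canonical Fermi--Dirac weight.
Theorem 3 and the next section concern the model without this modification.

\section{Application to Doped Semiconductors}
\label{sec:app}

\subsection{Acoustic and Optical Phonons}
\label{sec:doped}

We first check eq.~(\ref{A}).
For the acoustic deformation potential, $\omega_{\bm q}=cq$ and $|g_{\bm q}|^2\propto q$ for $0<q<q_{\rm D}$.
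Along a ray in $\bm q$ space we have $|\lambda|\propto1/q$, so that $|dq|=q\,d|\lambda|/|\lambda|$.
The radial integral is then at most a constant times
\[
\int d\mu\;\delta_\eta(\mu-\hbar)\,\mu^{-1}\sup_{q<q_{\rm D}}q^{d-1}\bigl[n_{\rm B}(\mu cq)+1\bigr],
\]
which is bounded uniformly in $\eta$ for $d\ge2$.

For nonpolar optical phonons in $d=2$, we take $\omega_{\bm q}=\omega_0$ and $|g_{\bm q}|^2=g^2$ for all $\bm q\ne0$.
By eq.~(\ref{shell}), the total rate is
\begin{equation}
\int d\mu\;\delta_\eta(\mu-\hbar)\,\frac{mg^2}{\hbar^2\mu}
\Bigl\{n_{\rm B}(\mu\omega_0)+\bigl[n_{\rm B}(\mu\omega_0)+1\bigr]\Theta(\epsilon-\mu\omega_0)\Bigr\},
\label{opt}
\end{equation}
which is also bounded.

\subsection{Dependence on Electric Field}

From now on we study the limiting dynamics (\ref{BE}).
We take $U$ periodic with period $\Lambda$ in each direction, and read the positions modulo $\Lambda$.
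The electron density is $n_{\rm e}=N_{\rm e}/\Lambda^d$.
The distribution $\rho\propto e^{-\beta H_{\rm e}}$ is stationary for $\bm E=0$.

Let $(\cdot,\cdot)$ be the inner product of $L^2(\rho)$.
At $\bm E=0$, observables evolve with the generator $A+S$.
The Liouville operator $A$ is skew-adjoint.
The collision part $S$ is bounded, self-adjoint and nonpositive, by eqs.~(\ref{DB}) and (\ref{A}).
We define
\[
J=e\sum_iv_i^x,\qquad j=\frac{J}{(J,J)^{1/2}},\qquad \Phi(t)=\bigl(j,e^{t(A+S)}j\bigr).
\]
Here $(J,J)=N_{\rm e}e^2k_{\rm B}T/m$.
Since $U$ conserves the total momentum, $Aj=0$.

The function $\Phi$ is also the limit of the normalized equilibrium current correlation of the mechanical model, with $L$ a multiple of $\Lambda$.
To see this, note that the Gibbs state on the large torus is stationary by Theorem 1.
It is a mixture of copies of $\rho$ in which each $\bm r_i$ is shifted by a period, and such shifts do not change the constants in Theorem 2.
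Theorem 3 thus applies to a truncated current.
By stationarity, the truncation error is small uniformly in $L$, $\eta$ and $\zeta$.

Now apply a field $E(t)$ along $x$, starting from $\rho$.
Let $\mathcal U_E(t,s)$ be the propagator of eq.~(\ref{BE}).
Since $-eE\sum_i\partial\rho/\partial p_i^x=\beta EJ\rho$, Duhamel's formula gives
\[
f(t)=\rho+\beta\int_0^tds\,E(s)\,\mathcal U_E(t,s)(J\rho).
\]
As the amplitude of $E$ tends to zero, $\mathcal U_E\to\mathcal U_0$ strongly in $L^1$, by the Dyson series.
The second moments of the momenta stay uniformly bounded, because the forces, the jump rates and the energy transfers are bounded.
We may therefore multiply by $J$ and integrate, with the result
\begin{equation}
\frac{\langle J\rangle_t}{\Lambda^d}=\frac{n_{\rm e}e^2}{m}\int_0^tds\,\Phi(t-s)E(s)+o(E).
\label{LR}
\end{equation}
The complex conductivity is accordingly
\[
\sigma(\omega)=\frac{n_{\rm e}e^2}{m}\,\tau(+0-i\omega),\qquad
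\tau(z)=\int_0^\infty e^{-zt}\Phi(t)\,dt\quad({\rm Re}\,z>0).
\]

\subsection{Dispersion Relations and Fluctuation-Dissipation Relation}

We introduce two relaxation times,
\begin{equation}
\tau_{\rm K}=\frac1{(j,-Sj)},\qquad \tau_{\rm B}=\lim_{s\downarrow0}\bigl(j,(s-S)^{-1}j\bigr).
\end{equation}
Both are one-electron quantities, independent of $U$, $N_{\rm e}$ and $\Lambda$.
This is because the momenta are independent under $\rho$, and $S$ acts on each of them separately.
The time $\tau_{\rm B}$ is the solution of the usual one-electron Boltzmann problem.
The time $\tau_{\rm K}$ is Kohler's variational approximation to it,\cite{Kohler} with a displaced Maxwellian as the trial function.

\medskip\noindent
\textbf{Theorem 4.}
\textit{Suppose that $\tau_{\rm B}<\infty$.
For any $U$, $N_{\rm e}$ and $\Lambda$,}
\begin{equation}
\tau_{\rm K}\le\liminf_{s\downarrow0}\tau(s)\le\limsup_{s\downarrow0}\tau(s)\le\tau_{\rm B}.
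\label{bounds}
\end{equation}
\textit{The equilibrium fluctuation of $J$ has a bounded spectral intensity $S_J(\omega)$.
For almost every $\omega$,}
\begin{gather}
{\rm Re}\,\sigma(\omega)=\mathcal P\!\!\int\frac{d\omega'}{\pi}\frac{{\rm Im}\,\sigma(\omega')}{\omega'-\omega},\qquad
{\rm Im}\,\sigma(\omega)=-\mathcal P\!\!\int\frac{d\omega'}{\pi}\frac{{\rm Re}\,\sigma(\omega')}{\omega'-\omega},
\label{KK}\\
S_J(\omega)=2k_{\rm B}T\Lambda^d\,{\rm Re}\,\sigma(\omega).
\label{FDR}
\end{gather}

\noindent
\textit{Proof.}
Let $s={\rm Re}\,z>0$ and $u=(z-A-S)^{-1}j$, so that $\tau(z)=(j,u)$.
Taking the real part of $(u,(z-A-S)u)=(u,j)$, we obtain
\[
(u,(s-S)u)={\rm Re}\,\tau(z).
\]
The Schwarz inequality for the positive operator $s-S$ gives
\[
|\tau(z)|^2\le\bigl(j,(s-S)^{-1}j\bigr)\,(u,(s-S)u)\le\tau_{\rm B}\,{\rm Re}\,\tau(z).
\]
Hence $|\tau(z)|\le\tau_{\rm B}$ in the whole half plane.
For real $z=s$, the relation $Aj=0$ gives $1=(j,(s-S)u)$.
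A second use of the Schwarz inequality yields $1\le(s+1/\tau_{\rm K})\,\tau(s)$.
This proves eq.~(\ref{bounds}).

The function $\Phi(|t|)$ is a stationary autocorrelation, and is therefore the Fourier transform of a probability measure.
The Poisson integral of this measure is ${\rm Re}\,\tau(s-i\omega)/\pi\le\tau_{\rm B}/\pi$.
The measure thus has a bounded density, equal to ${\rm Re}\,\tau(+0-i\omega)/\pi$ almost everywhere.
Multiplication by $2\pi(J,J)$ gives eq.~(\ref{FDR}).

A bounded integrable density is square integrable, so $\Phi\in L^2$ by Plancherel's theorem.
By Titchmarsh's theorem,\cite{Titchmarsh} the real and imaginary parts of the Fourier transform of an $L^2$ function supported on $t\ge0$ are Hilbert transforms of each other.
This is eq.~(\ref{KK}). \hfill$\square$

\medskip
The method behind eq.~(\ref{bounds}) is standard.
Related bounds are known for Boltzmann equations with electron-electron collisions,\cite{Appel} for noisy oscillator chains\cite{Bernardin} and for quantum systems.\cite{Jung}
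Here it applies to the full Newtonian electron-electron dynamics, at any density.
It shows that the Ohmic coefficient is neither zero nor infinite.
Below, $\sigma(T)$ denotes $n_{\rm e}e^2/m$ times any limit point of $\tau(s)$ as $s\downarrow0$.

\subsection{Temperature Dependence of Electrical Conductivity}

For optical phonons in two dimensions, both bounds can be evaluated exactly.
Put $x=\hbar\omega_0/k_{\rm B}T$, $n_0=1/(e^x-1)$ and $\Gamma_0=mg^2/\hbar^3$.
By eq.~(\ref{opt}), the total rate $\Gamma(\epsilon)$ is $\Gamma_0n_0$ for $\epsilon<\hbar\omega_0$, and $\Gamma_0(2n_0+1)$ for $\epsilon>\hbar\omega_0$.
The direction after a jump is isotropic.
Hence $S$ multiplies any function of the form $G(\epsilon)p^x$ by $-\Gamma(\epsilon)$.

It follows that $1/\tau_{\rm K}$ and $\tau_{\rm B}$ are the averages of $\Gamma$ and $1/\Gamma$, respectively, with the weight $ye^{-y}dy$, where $y=\beta\epsilon$.
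The region $y>x$ has the weight $b=(1+x)e^{-x}$.
Theorem 4 then gives, at every temperature and for any electron-electron interaction,
\begin{equation}
\frac{e^x-1}{2+x}\;\le\;\frac{m\Gamma_0}{n_{\rm e}e^2}\,\sigma(T)\;\le\;(1-b)(e^x-1)+b\tanh\frac x2 .
\label{explicit}
\end{equation}
For small $x$, the two sides are $(x/2)(1+x^2/6+\cdots)$ and $(x/2)(1+5x^2/12+\cdots)$.
For large $x$, they behave as $e^x/x$ and $e^x$.
Therefore
\begin{align}
\sigma(T)&=\frac{n_{\rm e}e^2}{m\Gamma_0}\,\frac{\hbar\omega_0}{2k_{\rm B}T}\bigl[1+O(x^2)\bigr]&&(k_{\rm B}T\gg\hbar\omega_0),\\
\ln\frac{m\Gamma_0\,\sigma(T)}{n_{\rm e}e^2}&=\frac{\hbar\omega_0}{k_{\rm B}T}+O(\ln x)&&(k_{\rm B}T\ll\hbar\omega_0).
\end{align}
The second line describes the freezing out of phonons, which lies outside the range of the LYS model.
Here it results from a classical lattice that obeys equipartition.

For acoustic phonons, eq.~(\ref{bounds}) reduces the many-electron problem to familiar one-electron quantities.
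We quote their values in the customary quasi-elastic approximation, which is not part of our theorems.
In three dimensions, $\Gamma\propto T\epsilon^{1/2}$.\cite{Bardeen}
This gives $\tau_{\rm B}\propto T^{-3/2}$ and $\tau_{\rm K}=(9\pi/32)\,\tau_{\rm B}$, so the interaction $U$ can lower the conductivity by at most 12\% and cannot change the exponent.
In two dimensions, $\Gamma\propto T$ is independent of the energy,\cite{Ando} and $\tau_{\rm K}=\tau_{\rm B}\propto T^{-1}$.
The two-dimensional LYS model gives about $T^{-3/2}$ instead, because its cross section does not depend on the velocity.
The energy dependence of the cross section, which the present model reproduces, thus affects even the exponent.

\section{Summary and Conclusion}
\label{sec:sum}

We have constructed a deterministic classical model in which interacting electrons are reflected by crests of lattice waves.
The Bragg condition fixes the transfer of momentum and energy.
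The integer part of the action gives the Bose factor, and no other function of the action can do so.
The invariance of the rule under reflection gives spontaneous emission.

We have proved that the electron trajectories agree with a Markov process up to an error $O(\ln L/L)$, and that their limit obeys the exact golden rule.
This holds at every temperature and in fields of any strength.
The proportionality of total cross sections in the LYS model is thereby replaced by an equality of differential rates, and the restriction $k_{\rm B}T\gtrsim\hbar\omega_{\rm D}$ is removed.
For the limiting dynamics, we have proved the dispersion relations, the FDR and two-sided bounds on the conductivity.

The results have the following limitations.
The band is parabolic, and the lattice is harmonic and retains its classical specific heat.
The limit $L\to\infty$ is taken at fixed electron number and fixed time, so that the lattice acts as a reservoir and hot-phonon effects are absent.
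We have not proved the existence of a steady state at finite field, nor that the two middle terms in eq.~(\ref{bounds}) coincide for $U\ne0$.
Since every reflection transfers energy and crystal momentum to the lattice, the model itself is well defined when the electron number is proportional to $V$.
Its kinetic limit in that regime is a natural next problem.

\end{document}
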